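# Associated flows of ergodic nonsingular Poisson actions of non-(T) locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flows that every locally compact second countable non-(T) group realizes as the associated flow of an ergodic nonsingular Poisson action. The realizing actions can be taken free, non-strongly ergodic and of infinite ergodic index, and of 0-type if the group has the Haagerup property. The class obtained contains the Poisson flows of Berendschot and Vaes. It also contains infinitely divisible flows that are not approximately transitive, and it omits some approximately transitive flows.

## 0. Introduction

Let $G$ be a locally compact second countable group without property (T). Building on [DaKoRo] and [DaKo], Danilenko [Da, Theorems A and B] constructed ergodic nonsingular Poisson $G$-actions of type $II_\infty$ and of each type $III_\lambda$, $0\le\lambda\le1$. In type $III_0$ there is a much finer invariant, Krieger's associated flow. Berendschot and Vaes [BeVa, Proposition D] showed that this flow can be any *Poisson flow*, that is, the tail boundary flow of a random walk on $\mathbb R$ with compound Poisson steps. As far as we know, theirs is the strongest realization theorem so far.

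Poisson flows are infinitely divisible and approximately transitive (AT). It was speculated in [BeVa, Introduction] that every infinitely divisible flow is a Poisson flow.

In this paper we find the exact class of flows for which such a theorem holds. It is strictly larger than the class of Poisson flows, and its definition involves no group.

- A *datum* is a quadruple $\mathcal D=(X,\mu,\mathcal R,c)$. Here $(X,\mu)$ is a non-atomic infinite $\sigma$-finite standard measure space, $\mathcal R$ is a countable nonsingular equivalence relation on it, and $c:\mathcal R\to\mathbb R$ is a Borel cocycle.
- $\mathcal D$ is *admissible* if no $\mathcal R$-invariant set has finite positive measure.
- Let $(X^*,\mu^*)$ be the Poisson point process of intensity $\mu$. We denote by $\mathcal J(\mathcal D)$ the algebra of all $F\in L^\infty(X^*\times\mathbb R)$ such that, almost everywhere,
$$F(\omega+\delta_{x'},t+c(x,x'))=F(\omega+\delta_x,t),\qquad (x,x')\in\mathcal R.\tag{0-1}$$
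- Translation of $t$ on $\mathcal J(\mathcal D)$ defines a flow $W(\mathcal D)$. For admissible $\mathcal D$, we call it an *orbital Poisson flow*.

Fix an infinite simple discrete Kazhdan group $\Gamma$ (see, e.g., [CaRe]) and put $G_0:=\bigoplus_{i\in\mathbb N}\Gamma$. This countable group is not finitely generated, so it is non-(T).

**Theorem A.** *For an ergodic flow $W$, the following are equivalent.*

1. *$W$ is an orbital Poisson flow.*
2. *Every non-(T) group has an ergodic nonsingular Poisson action with associated flow $W$.*
3. *Every non-(T) group $G$ has a nonsingular Poisson action with associated flow $W$ which is free, of infinite ergodic index, non-strongly ergodic, amenable in the Greenleaf sense and not of type $II_1$. Its product with any ergodic probability preserving $G$-action is ergodic and has associated flow $W$. If $G$ has the Haagerup property, the action can also be taken of 0-type.*
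4. *$G_0$ has an ergodic nonsingular Poisson action with associated flow $W$.*

The next two theorems compare the new class with the known ones.

**Theorem B.**

1. *Every Poisson flow is an orbital Poisson flow.*
2. *Every weakly mixing probability preserving flow is a factor of an infinitely divisible orbital Poisson flow.*
3. *There is an infinitely divisible orbital Poisson flow which is not AT, and hence is not a Poisson flow.*

Thus Theorem A strictly extends [BeVa, Proposition D], and the speculation mentioned above is false.

**Theorem C.** *There is an AT flow $W_*$ which is not the associated flow of any nonsingular Poisson action, of any locally compact second countable group, whose fourth Cartesian power is ergodic. In particular, $W_*$ is not an orbital Poisson flow.*

Product odometers and ITPFI factors have AT flows [CoWo1]. Therefore Theorems A and B give the following.

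**Corollary D.** *Every countably infinite amenable group has a free 0-type Poisson action of infinite ergodic index which is not orbit equivalent to a product odometer. Its crossed product is not an ITPFI factor.*

**Remark E.** The actions of [Da] are also infinite direct products of finite types (IDPFT). This property cannot be added to Theorem A(3), because ergodic IDPFT Poisson actions of $G_0$ have AT flows (Proposition 4.2). We do not determine whether a particular group, such as $\mathbb Z$, realizes further flows.

We now describe the proof of (1)$\Rightarrow$(3). First we reduce to the case where $\mathcal R$ is hyperfinite and $c$ is its Radon–Nikodym cocycle. Asymptotically invariant partitions give a cocycle of $G$ with values in the full group of $\mathcal R$, in the spirit of [JoSc]. The base of our suspension is the resulting skew product. Its suspension is a limit of Poisson actions with equivalent invariant probabilities, whose Maharam extensions can be analyzed in Fock space. If the convergence is fast enough, the invariant algebra of the limit is exactly $\mathcal J(\mathcal D)$.

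The inductive choice of parameters is modeled on the $II_\infty$ case of [Da]. Computing an associated flow through finitary moves parallels the use of finite permutations for Bernoulli shifts in [BeVa]. An operator algebraic relative of (0-1) is the Poissonization of [ChJu].

Section 1 collects background and the basic properties of orbital Poisson flows, including Theorem B(1). The skew product is introduced in Section 2. In Section 3 we choose its parameters and prove (1)$\Rightarrow$(3). Section 4 contains (4)$\Rightarrow$(1); the implications (3)$\Rightarrow$(2)$\Rightarrow$(4) are trivial. The rest of Theorem B is proved in Section 5, and Theorem C in Section 6.

## 1. Definitions and preliminaries

Groups are locally compact and second countable, and measure spaces are standard. We identify objects that agree almost everywhere and use Mackey's point realization theorem without comment.

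### Nonsingular actions and flows

Let $Q$ be a nonsingular transformation of $(Z,\zeta)$. Its Koopman operator and its Maharam extension are
$$U_Qv:=v\circ Q^{-1}\sqrt{\frac{d\zeta\circ Q^{-1}}{d\zeta}},\qquad \widetilde Q(z,t):=\Big(Qz,\ t+\log\frac{d\zeta\circ Q}{d\zeta}(z)\Big).$$
The map $\widetilde Q$ preserves $\zeta\otimes e^{-t}dt$. If $Q=Q'$ off a set $E$, then $\widetilde Q=\widetilde Q'$ off $E\times\mathbb R$. Hence
$$\|\phi\circ\widetilde Q^{-1}-\phi\circ\widetilde Q'^{-1}\|_1\le2\|\phi1_{E\times\mathbb R}\|_1,\qquad\|U_Qv-U_{Q'}v\|_2\le2\|v1_E\|_2.\tag{1-1}$$

For an action $T$, let $\mathcal I(\widetilde T)$ be the algebra of bounded $\widetilde T$-invariant functions. The *associated flow* of $T$ is the translation of $t$ on $\mathcal I(\widetilde T)$. We will repeatedly use the following observation.

$(\diamond)$ If $T$ preserves a measure $h\zeta\sim\zeta$, then the substitution $s=t+\log h(z)$ turns $\zeta\otimes e^{-t}dt$ into $h\zeta\otimes e^{-s}ds$ and $\widetilde T$ into $T\times\mathrm{Id}$.

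Our dynamical terminology is that of [Da, §1]. In particular, $T$ has *infinite ergodic index* if all its finite Cartesian powers are ergodic. It is of *0-type* if $U_{T_g}\to0$ weakly as $g\to\infty$. It is *amenable in the Greenleaf sense* if and only if its Koopman representation has almost invariant vectors.

We need three notions concerning flows.

- Let $\xi_1,\xi_2,\dots$ be independent real random variables. Consider the bounded functions of $(t,\xi_1,\xi_2,\dots)$ which, for each $n$, depend only on $(t+\xi_1+\dots+\xi_n,\xi_{n+1},\dots)$. The translation of $t$ on this algebra is the *tail boundary flow*.
- The *joint flow* of $l$ flows acts on those functions on the product space that are fixed by $\{(s_1,\dots,s_l):\sum s_i=0\}$. A flow is *infinitely divisible* if, for each $l$, it is the joint flow of $l$ copies of an ergodic flow [BeVa].
- A flow $V$ on $(Z,m)$ is *AT* if, given probabilities $p_1,\dots,p_r\prec m$ and $\epsilon>0$, there are a probability $p\prec m$ and probabilities $\lambda_i$ on $\mathbb R$ such that $\sup_A|p_i(A)-\int p(V_{-t}A)\,d\lambda_i(t)|<\epsilon$ for all $i$.

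A factor of an AT flow is clearly AT. Tail boundary flows are AT [CoWo2].

### Nonsingular Poisson suspensions

We regard $\omega\in X^*$ both as a counting measure and as a subset of $X$. For $\lambda\sim\mu$, put $d(\lambda,\mu):=\|\sqrt{d\lambda/d\mu}-1\|_{L^2(\mu)}$. We write $\mathcal F(H)$ for the symmetric Fock space over $H$, and $\exp P:=\bigoplus_nP^{\odot n}$ for a contraction $P$ of $H$.

**Fact 1.1** (see [LaPe] for (i)–(iv), and [Ta], [DaKoRo] for (v)).

(i) *(Mecke's formula.)* For $f\ge0$,
$$\int\sum_{x\in\omega}f(\omega,x)\,d\mu^*(\omega)=\iint f(\omega+\delta_x,x)\,d\mu(x)\,d\mu^*(\omega).$$
In particular, preimages of null sets under $(\omega,x)\mapsto\omega+\delta_x$ are null.

(ii) A measure preserving map $q:(X',\mu')\to(X,\mu)$ induces a measure preserving map $q^*:X'^*\to X^*$. Given $q^*\omega'$, the configuration $\omega'$ is obtained by lifting the points independently, according to the conditional measures of $\mu'$.

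(iii) The suspension of a disjoint union is the product of the suspensions. Coloring the points of $\omega$ by independent fair signs splits $\omega$ into two independent processes of intensity $\mu/2$.

(iv) $L^2(\mu^*)=\mathcal F(L^2(\mu))$ canonically, and compatibly with the maps in (ii). The $n$-th component of $f$ is a constant multiple of the kernel $\int D_{x_1}\cdots D_{x_n}f\,d\mu^*$, where $D_xf(\omega):=f(\omega+\delta_x)-f(\omega)$. If $v$ is bounded with support of finite measure, its exponential vector is a multiple of $\prod_{x\in\omega}(1+v(x))$. If $Q$ preserves $\mu$, then $U_{Q^*}=\exp U_Q$.

(v) For $\lambda\sim\mu$, we have $\lambda^*\sim\mu^*$ if and only if $d(\lambda,\mu)<\infty$. In this case $h:=d\lambda^*/d\mu^*$ satisfies
$$h(\omega+\delta_x)=h(\omega)\frac{d\lambda}{d\mu}(x),\qquad\int\sqrt h\,d\mu^*=e^{-d(\lambda,\mu)^2/2}.$$

A *nonsingular Poisson action* is the suspension $T^*_g\omega:=\omega\circ T_g^{-1}$ of a nonsingular action $T$ on a non-atomic infinite $\sigma$-finite space $(X,\mu)$ with $d(\mu\circ T_g,\mu)<\infty$ for all $g$. The maps $U_{T_g}$ are then affine isometries of the real affine Hilbert space $1+L^2(\mu)$.

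### Groups without property (T)

**Fact 1.2** (see [Da, §3 and Fact 1.2] and the references there). A non-(T) group $G$ has a measure preserving action on an infinite $\sigma$-finite space $(Y_0,\kappa)$ with two properties:

- its Koopman operators tend weakly to $0$ along some sequence $g_i\to\infty$;
- there are sets $F_j$ of measure 1 with $\kappa(gF_j\triangle F_j)\to0$ uniformly on compact subsets of $G$.

If $G$ has the Haagerup property, this action can be taken of 0-type.

**Lemma 1.3.** *A non-(T) group $G$ has a free probability preserving Poisson action $S$ on a space $(Y,\nu)$ such that:*

(i) *$U_{S_{g_i}}$ tends weakly to the projection onto the constants, for some sequence $(g_i)$;*

(ii) *there are uniformly distributed maps $u_j:Y\to[0,1]$ with $\nu(u_j\circ S_g\ne u_j)\to0$ uniformly on compact sets.*

*Thus $S$ is weakly mixing and not strongly ergodic. In the Haagerup case, $S$ can be taken mixing.*

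*Proof.* Let $S$ be the suspension of $(Y_0\sqcup G)\times\mathbb R_+$. Here $G$ acts on itself by left translations and trivially on the "height" in $\mathbb R_+$. Almost surely the points have distinct heights and some point lies over $G$, so $S$ is free. Assertion (i) and the mixing statement follow from Fact 1.1(iv).

Put $u_j:=e^{-r}$, where $r$ is the least height of a point over $F_j$. Then $u_j\circ S_g=u_j$ whenever the lowest point over $F_j\cup g^{-1}F_j$ lies over $F_j\cap g^{-1}F_j$. This fails with probability at most $\kappa(gF_j\triangle F_j)$. ∎

### Orbital Poisson flows

Let $\mathcal D=(X,\mu,\mathcal R,c)$ be a datum. Denote by $\mathcal I(\mathcal D)$ the algebra of all $f\in L^\infty(X\times\mathbb R)$ with $f(x',t+c(x,x'))=f(x,t)$ for $(x,x')\in\mathcal R$. The precise meaning of (0-1) is that, for a.e. $\omega$, the function $(x,t)\mapsto F(\omega+\delta_x,t)$ belongs to $\mathcal I(\mathcal D)$. By Fact 1.1(i), $\mathcal J(\mathcal D)$ is a well defined, translation invariant von Neumann algebra.

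We write $\rho$ for the logarithmic Radon–Nikodym cocycle: $\rho(x,\gamma x)=\log\frac{d\mu\circ\gamma}{d\mu}(x)$ for $\gamma$ in the full group of $\mathcal R$.

Call a function $f$ on $X^*$ *$\mathcal R$-blind* if $x\mapsto f(\omega+\delta_x)$ is $\mathcal R$-invariant for a.e. $\omega$. The sets with blind indicators form a $\sigma$-algebra, and the blind functions are exactly those measurable with respect to it.

**Lemma 1.4.** *Let $H_{\mathcal R}\subset L^2(\mu)$ be the subspace of $\mathcal R$-invariant functions.*

(i) *A function $f\in L^2(\mu^*)$ is $\mathcal R$-blind if and only if $f\in\mathcal F(H_{\mathcal R})$.*

(ii) *$W(\mathcal D)$ is ergodic if and only if $\mathcal D$ is admissible.*

(iii) *Suppose that $c=\rho$ and that $\mathcal R$ preserves a measure $\lambda\sim\mu$ with $d(\lambda,\mu)<\infty$. Let $h:=d\lambda^*/d\mu^*$ and write $F(\omega,t)=F^\circ(\omega,t+\log h(\omega))$. Then $F\in\mathcal J(\mathcal D)$ if and only if $F^\circ(\cdot,s)$ is $\mathcal R$-blind for a.e. $s$.*

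*Proof.* (i) The kernels of a blind function are $\mathcal R$-invariant in each variable, so the function lies in $\mathcal F(H_{\mathcal R})$. Conversely, $\mathcal F(H_{\mathcal R})$ is the closed span of the functions $\prod_{x\in\omega}(1+v(x))$, where $v$ is bounded, invariant and has support of finite measure. These functions are blind.

(ii) The translation invariant elements of $\mathcal J(\mathcal D)$ are the bounded blind functions. By (i), they are all constant exactly when $H_{\mathcal R}=0$.

(iii) We have $\rho(x,x')=\log\frac{d\lambda}{d\mu}(x)-\log\frac{d\lambda}{d\mu}(x')$. By Fact 1.1(v), identity (0-1) becomes $F^\circ(\omega+\delta_{x'},s)=F^\circ(\omega+\delta_x,s)$. ∎

*Proof of Theorem B(1).* Consider compound Poisson laws with finite Lévy measures $\eta_n$, $n\ge1$. Choose $X=\bigsqcup_{n\ge0}X_n$ and $L:X\to\mathbb R$ such that $\mu(X_0)=\infty$, $L=0$ on $X_0$, and $L$ sends $\mu\restriction X_n$ to $\eta_n$ for $n\ge1$. Take any ergodic $\mathcal R$ and put $c(x,x'):=L(x)-L(x')$.

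Then $F\in\mathcal J(\mathcal D)$ if and only if $F(\omega+\delta_x,t)=F_1(\omega,t+L(x))$ for some $F_1$. In that case the kernels of $F(\cdot,t)$ do not vary as one variable runs over $X_0$. Being square integrable, they vanish there. Hence $F$ does not depend on $\omega\cap X_0$, and so $F_1=F$.

Thus $\mathcal J(\mathcal D)$ is defined by the identity $F(\omega+\delta_x,t)=F(\omega,t+L(x))$. Removing the finitely many points of $\omega$ in $X_1\cup\dots\cup X_n$ one at a time, we see that this is the tail boundary algebra for the steps $\xi_n=\sum_{x\in\omega\cap X_n}L(x)$. ∎

**Lemma 1.5.** *Let $\mathcal D$ and $\mathcal D'$ be data, and let $q:(X',\mu')\to(X,\mu)$ be measure preserving. If $\mathcal I(\mathcal D')=\mathcal I(\mathcal D)\circ(q\times\mathrm{Id})$, then $\mathcal J(\mathcal D')=\mathcal J(\mathcal D)\circ(q^*\times\mathrm{Id})$.*

*Proof.* Let $F'\in\mathcal J(\mathcal D')$. Then $F'(\omega'+\delta_{x'},t)$ depends on $x'$ only through $q(x')$. By Mecke's formula, resampling the lift of any single point of $q^*\omega'$ almost surely leaves $F'(\omega',t)$ unchanged. The lifts are conditionally independent, so Kolmogorov's 0–1 law gives $F'=F\circ(q^*\times\mathrm{Id})$ for some $F$. For functions of this form, the hypothesis shows that $F'\in\mathcal J(\mathcal D')$ if and only if $F\in\mathcal J(\mathcal D)$. ∎

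**Proposition 1.6.** *Every orbital Poisson flow comes from an admissible datum in which $\mathcal R$ is hyperfinite and $c=\rho$.*

*Proof.* Start with an admissible $\mathcal D=(X,\mu,\mathcal R,c)$. By [FeMo], $\mathcal R$ is the union of the graphs of countably many nonsingular involutions. Put on each graph a small finite measure whose first marginal is equivalent to $\mu$. Then add these measures, symmetrize and normalize. In this way we obtain a symmetric probability $m$ on $\mathcal R$, with marginal $p\sim\mu$, such that $\int|c|\,dm<\infty$.

Let $\mathbb P$ be the law of the stationary Markov chain $\mathbf x=(x_k)_{k\in\mathbb Z}$ in which $(x_0,x_1)$ has law $m$. Let $\sigma$ be the shift, and put
$$\psi(\mathbf x):=c(x_0,x_1),\qquad\sigma_\psi(\mathbf x,t):=(\sigma\mathbf x,t+\psi(\mathbf x)).$$

*Claim. The bounded $\sigma_\psi$-invariant functions are exactly the functions $f(x_0,t)$ with $f\in\mathcal I(\mathcal D)$.*

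As for any stationary Markov chain, each $\sigma$-invariant set has the form $\{x_0\in A\}=\{x_1\in A\}$. Since $c$ is antisymmetric, $\int_{A\times A}c\,dm=0$. So $\psi$ has mean zero on almost every ergodic component. By Atkinson's theorem [At], $\sigma_\psi$ is conservative for $\mathbb P\otimes dt$.

Fix an integrable function $w(x_0,t)>0$. Let $\phi\in L^1$ depend only on $t$ and $(x_k)_{k\ge-n}$. By Hopf's theorem, the ratios $\sum_{k<N}\phi\circ\sigma_\psi^k\big/\sum_{k<N}w\circ\sigma_\psi^k$ converge to the conditional expectation of $\phi/w$ on the invariant sets, taken for the measure $w\cdot(\mathbb P\otimes dt)$. The denominators diverge, so the limit depends only on $t$ and $(x_k)_{k\ge0}$. Such $\phi$ are dense, so the same holds for every invariant function.

Symmetrically, every invariant function depends only on $t$ and $(x_k)_{k\le0}$. Past and future are conditionally independent given $(x_0,t)$. Hence an invariant function has the form $f(x_0,t)$. By the choice of $m$, its invariance means precisely that $f\in\mathcal I(\mathcal D)$. This proves the claim.

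To pass to a Radon–Nikodym cocycle we use a standard device (cf. [Ha]). Put $\mu_1:=\frac{d\mu}{dp}(x_0)\mathbb P$. The Maharam extension of a type $III_1$ transformation gives an ergodic measure preserving transformation $Q$ of a space $(Z,\zeta)$, commuting with a flow $\theta$ such that $\zeta\circ\theta_s=e^s\zeta$. On $(X^{\mathbb Z}\times Z,\mu_1\otimes\zeta)$ consider the commuting maps
$$(\mathbf x,z)\mapsto(\mathbf x,Qz),\qquad(\mathbf x,z)\mapsto(\sigma\mathbf x,\theta_{\chi(\mathbf x)}z),\qquad\chi:=\psi-\log\frac{d\mu_1\circ\sigma}{d\mu_1}.$$
Their logarithmic Radon–Nikodym derivatives are $0$ and $\psi$. Since $Q$ is ergodic, the invariant functions of the Maharam extension of this $\mathbb Z^2$-action are those of $\sigma_\psi$.

The orbit relation is hyperfinite [CoFeWe]. Restrict it to $X':=X^{\mathbb Z}\times Z_0$, where $\zeta(Z_0)=1$. This set meets almost every orbit, so Lemma 1.5 applies with $q(\mathbf x,z):=x_0$. The new datum has the same flow as $\mathcal D$, and it is admissible by Lemma 1.4(ii). ∎

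## 2. General construction

Let $G$ be non-(T), and let $(Y,\nu,S)$ be as in Lemma 1.3. Write $\mathbf S$ for the diagonal action on $(\mathbf Y,\boldsymbol\nu):=(Y,\nu)^{\mathbb N}$. Fix an admissible datum $\mathcal D=(X,\mu,\mathcal R,\rho)$ with $\mathcal R$ hyperfinite.

Choose sets $A_n\uparrow X$ of finite measure and subrelations $\mathcal R_n\uparrow\mathcal R$ such that $\mathcal R_n$ has classes of bounded size and is trivial off $A_n$. Then $\mathcal R_n$ is the orbit relation of a finite cyclic group $K_n$ of transformations of $X$. Let $K$ be the countable group generated by all the $K_n$.

The parameters of the construction are uniformly distributed maps $a_n:Y\to K_n$. Put
$$\epsilon_n(g):=(1+\mu(A_n))\,\nu(a_n\circ S_g\ne a_n).$$
By Lemma 1.3(ii), we can choose $a_n$ so that $\epsilon_n$ is as small as we wish on a given compact set. For $y=(y_n)\in\mathbf Y$, let
$$b_n(y):=a_n(y_n)\cdots a_1(y_1),\qquad\alpha_n(g,y):=b_n(\mathbf S_gy)^{-1}b_n(y),$$
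with $b_0:=\mathrm{Id}$. Define actions on $(\widehat X,\widehat\mu):=(\mathbf Y\times X,\boldsymbol\nu\otimes\mu)$ by
$$T_g^{(n)}(y,x):=(\mathbf S_gy,\alpha_n(g,y)x).$$

Assume that $\sum_n\epsilon_n(g)<\infty$ for each $g$. We have $\alpha_n(g,y)=\alpha_{n-1}(g,y)$ unless $a_n(S_gy_n)\ne a_n(y_n)$. By the Borel–Cantelli lemma, $\alpha_n$ stabilizes almost everywhere to a $K$-valued cocycle $\alpha$. We set
$$T_g(y,x):=(\mathbf S_gy,\alpha(g,y)x).$$

Both $\alpha_n(g,y)$ and $\alpha_{n-1}(g,y)$ fix every point outside $A_n$. Hence $\widehat\mu(T_g\ne T_g^{(n)})\le\sum_{j>n}\epsilon_j(g)$. For $n=0$ this says that $T_g$ agrees with a measure preserving transformation off a set of finite measure. Consequently $\frac{d\widehat\mu\circ T_g}{d\widehat\mu}-1\in L^1(\widehat\mu)$, and $T^*$ is a nonsingular Poisson action. Moreover,
$$\widehat\mu^*\big(T_g^*\ne T_g^{(n)*}\big)\le\sum_{j>n}\epsilon_j(g).\tag{2-1}$$

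Let $\Omega:=\widehat X^*\times\mathbb R$, with the measure $\widehat\mu^*\otimes e^{-t}dt$. Through the projection $\widehat X\to X$, we view
$$\mathcal J_n:=\mathcal J(X,\mu,\mathcal R_n,\rho)\quad\text{and}\quad\mathcal J:=\mathcal J(\mathcal D)=\bigcap_n\mathcal J_n$$
as subalgebras of $L^\infty(\Omega)$. For $\phi\in L^1(\Omega)$, let $|\phi|_{\mathcal J_n}$ and $|\phi|_{\mathcal J}$ be the norms of the functional $F\mapsto\int\phi F$ on these algebras. By weak$^*$ compactness of their unit balls,
$$|\phi|_{\mathcal J_n}\downarrow|\phi|_{\mathcal J}.\tag{2-2}$$

We say that $\phi$ has *level less than $n$* if it depends only on $t$ and on the image of the configuration under $(y,x)\mapsto(y_1,\dots,y_{n-1},x)$. Functions of finite level are dense in $L^1(\Omega)$. For an action $Q$ on $\widehat X^*$ and a tuple $\mathbf g=(g_1,\dots,g_k)$ in $G$, put
$$M(Q,\mathbf g,\phi):=\sup_{|z_1|,\dots,|z_k|\le1}\Big\|\frac1k\sum_{i=1}^kz_i\,\phi\circ\widetilde Q_{g_i}^{-1}\Big\|_1.$$

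The next lemma involves only $a_1,\dots,a_n$.

**Lemma 2.1.**

(i) *$T^{(n)*}$ has an equivalent invariant probability, and its Maharam extension fixes every element of $\mathcal J_n$.*

(ii) *Every $\phi\in L^1(\Omega)$ of level less than $n$ can be written as $\phi=\phi'+\phi''$, where $\|\phi'\|_1=|\phi|_{\mathcal J_n}$ and $\inf_{\mathbf g}M(T^{(n)*},\mathbf g,\phi'')=0$.*

*Proof.* The measure $\lambda:=(\#K_n)^{-1}\sum_{k\in K_n}\mu\circ k$ is $\mathcal R_n$-invariant and equivalent to $\mu$. It is finite on $A_n$ and equals $\mu$ off $A_n$, so $d(\lambda,\mu)<\infty$. Since $b_n(y)$ lies in the full group of $\mathcal R_n$, the action $T^{(n)}$ preserves $\widehat\lambda:=\boldsymbol\nu\otimes\lambda$.

We work in the coordinates $(\diamond)$ given by $\widehat\lambda^*$. The density $d\widehat\lambda^*/d\widehat\mu^*$ depends only on the projection of the configuration to $X$, so levels are unaffected. Consider three subspaces of $L^2(\widehat\lambda)$, with orthogonal projections $P_0,P_1,P_2$:

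- $H_0$, the $\mathcal R_n$-invariant functions of $x$;
- $H_1$, the functions of $b_n(y)x$;
- $H_2$, the functions of $(y_1,\dots,y_{n-1},x)$.

By Lemma 1.4, $\mathcal J_n$ consists of the bounded functions whose $s$-sections lie in $\mathcal F(H_0)$. As $T^{(n)}$ fixes $H_0$ pointwise, (i) follows.

The operator $E:=\exp P_0$ is the conditional expectation onto the $\mathcal R_n$-blind functions. Let it act on $L^1(\Omega)$ section by section, and put $\phi':=E\phi$ and $\phi'':=\phi-E\phi$. Then $\|\phi'\|_1=|\phi|_{\mathcal J_n}$.

Since $a_n$ is uniformly distributed, the integral of $f(b_n(y)x)$ over $y_n$ is the mean of $f$ over the $\mathcal R_n$-class of $x$. Thus $P_2H_1\subset H_0$. Also $H_0\subset H_1\cap H_2$. Therefore $P_2P_1=P_0$ and, taking adjoints, $P_1P_2=P_0$.

The map $(y,x)\mapsto(y,b_n(y)x)$ preserves $\widehat\lambda$ and conjugates $T^{(n)}$ to $\mathbf S\times\mathrm{Id}$. So, along the sequence $(g_i)$ of Lemma 1.3(i), the Koopman operators of $T^{(n)}$ tend weakly to $P_1$. Those of $T^{(n)*}$ then tend weakly to $\exp P_1$, which coincides with $E$ on $\mathcal F(H_2)$.

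Suppose first that $\phi$ is bounded and supported in a strip $|s|\le r$. Its sections lie in $\mathcal F(H_2)$. Hence the translates of $\phi''$ by the $g_i$ tend weakly to $0$ in $L^2$ of the strip. For any $k$, we can select $k$ of these translates with pairwise inner products of modulus at most $1/k$. Every average appearing in the definition of $M$ then has squared $L^2$-norm at most $(\|\phi''\|_2^2+1)/k$. The strip has finite measure, so $\inf_{\mathbf g}M(T^{(n)*},\mathbf g,\phi'')=0$.

The general case follows by truncation, because $M(Q,\mathbf g,\cdot)$ is a seminorm dominated by $\|\cdot\|_1$. ∎

**Remark 2.2.** Let $\mathcal D_l$ be the disjoint union of $l$ copies of $\mathcal D$, with $K_n$ acting on every copy. It is admissible. With the same maps $a_n$, the construction applied to $\mathcal D_l$ yields $(T^{(n)*})^{\times l}$ and $(T^*)^{\times l}$. So Lemma 2.1 applies to all Cartesian powers. We write $\Omega_l$ for the corresponding space $\Omega$.

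## 3. Poisson suspensions with a prescribed associated flow

We keep the notation of §2.

**Theorem 3.1.** *The maps $a_n$ can be chosen so that:*

(i) *for each $l\ge1$ and each ergodic probability preserving $G$-action $R$, the invariant algebra of the Maharam extension of $(T^*)^{\times l}\times R$ is $\mathcal J(\mathcal D_l)\otimes1$;*

(ii) *the Koopman representation of $T^*$ has almost invariant vectors.*

*Proof.* For each $l$, fix a dense sequence $(\phi_{l,j})_{j\ge1}$ in $L^1(\Omega_l)$ such that $\phi_{l,j}$ has level less than $j$. Choose $a_1$ arbitrarily.

Suppose that $a_1,\dots,a_n$ have been chosen. For $l,j\le n$, Lemma 2.1 provides a decomposition $\phi_{l,j}=\phi'_{l,j,n}+\phi''_{l,j,n}$ and a tuple $\mathbf g_{l,j,n}$ with
$$M\big((T^{(n)*})^{\times l},\mathbf g_{l,j,n},\phi''_{l,j,n}\big)<1/n.$$
It also provides a unit vector $v_n\in L^2(\widehat\mu^*)$ fixed by the Koopman representation of $T^{(n)*}$. Take a compact set $C_n\supset C_{n-1}$ containing the entries of these tuples and the $n$-th term of a fixed exhaustion of $G$ by relatively compact open sets.

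By (1-1), there is $\delta_n>0$ with the following property. If $\widehat\mu^*(T_g^*\ne T_g^{(n)*})\le\delta_n$ for all $g\in C_n$, then
$$M\big((T^*)^{\times l},\mathbf g_{l,j,n},\phi''_{l,j,n}\big)<\frac2n\quad(l,j\le n),\qquad\sup_{g\in C_n}\|U_{T_g^*}v_n-v_n\|_2<\frac1n.\tag{3-1}$$
We may take the $\delta_n$ decreasing. Now choose $a_{n+1}$ with $\sup_{C_n}\epsilon_{n+1}\le2^{-n}\delta_n$.

When the induction is finished, $\sum_{j>n}\epsilon_j\le\delta_n$ on $C_n$. So $T$ is well defined and, by (2-1), the inequalities (3-1) hold for every $n$. This gives (ii).

The proof of (i) is the same for all $l$, so we take $l=1$ and drop that index. By Lemma 2.1(i) and (2-1), every element of $\mathcal J$ is invariant under $\widetilde{T^*}$.

Conversely, let $R$ act on $(Z,\zeta)$, and let $F\in L^\infty(\Omega\times Z)$ be invariant with $|F|\le1$. For $\eta\in L^\infty(Z)$ with $|\eta|\le1$, put $F_\eta:=\int F(\cdot,z)\eta(z)\,d\zeta(z)$. Let $n\ge j$ and $\mathbf g_{j,n}=(g_1,\dots,g_k)$. The invariance of $F$ gives
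$$\int F_\eta\,\phi''_{j,n}=\int F\cdot\frac1k\sum_{i=1}^k\big(\phi''_{j,n}\circ\widetilde{T^*_{g_i}}{}^{-1}\big)\otimes\big(\eta\circ R_{g_i}^{-1}\big).$$
Integrating first over $\Omega$ and using (3-1), we see that the right-hand side has modulus at most $2/n$. Hence
$$\Big|\int F_\eta\,\phi_j\Big|\le|\phi_j|_{\mathcal J_n}+\frac2n.$$
By (2-2) and density, $|\int F_\eta\phi|\le|\phi|_{\mathcal J}$ for all $\phi\in L^1(\Omega)$. Since $\mathcal J$ is weak$^*$ closed, $F_\eta\in\mathcal J$.

In particular, every $F_\eta$ is $\widetilde{T^*}$-invariant. So $F$ is invariant under $\widetilde{T^*}\times\mathrm{Id}$, and therefore also under $\mathrm{Id}\times R$. As $R$ is ergodic, $F=F_1\otimes1\in\mathcal J\otimes1$. ∎

**Theorem 3.2.** *If $S$ is mixing and $W(\mathcal D)$ is not the translation flow on $\mathbb R$, then $T^*$ is of 0-type.*

*Proof.* The group $K$ acts on $1+L^2(\mu)$ by the affine isometries $U_k$. The fixed set $\mathcal A_n$ of $K_n$ is nonempty, closed and convex. It consists of the $u$ with $u(x')e^{\rho(x,x')/2}=u(x)$ for $(x,x')\in\mathcal R_n$. Thus the sets $\mathcal A_n$ decrease. Put $r_n:=\operatorname{dist}(1,\mathcal A_n)$.

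*Claim. $r_n\to\infty$.*

Otherwise, weak compactness gives a point $u\in\bigcap_n\mathcal A_n$. The set $\{u=0\}$ is $\mathcal R$-invariant and has finite measure, so it is null. Then $\lambda:=u^2\mu$ is an equivalent $\mathcal R$-invariant measure with $d(\lambda,\mu)<\infty$. By Lemma 1.4, $\mathcal J$ consists of the functions of $t+\log\frac{d\lambda^*}{d\mu^*}$. So $W(\mathcal D)$ is the translation flow, a contradiction. The claim follows.

Fix $n$ and write $\alpha(g,y)=b'^{-1}k'^{-1}\beta kb$, where
$$b=b_{n-1}(y),\quad b'=b_{n-1}(\mathbf S_gy),\quad k=a_n(y_n),\quad k'=a_n(S_gy_n),$$
and $\beta$ depends only on $g$ and $(y_j)_{j>n}$. Then
$$\|U_{T_g}1-1\|_2^2=\int\|U_{\beta kb}1-U_{k'}U_{b'}1\|_2^2\,d\boldsymbol\nu(y).\tag{3-2}$$

Let $u,w\in1+L^2(\mu)$, and let $\bar u\in\mathcal A_n$ be the barycenter of the $K_n$-orbit of $u$. Then
$$\frac1{\#K_n}\sum_{k'\in K_n}\|w-U_{k'}u\|_2^2\ge\|u-\bar u\|_2^2\ge\operatorname{dist}(u,\mathcal A_n)^2.$$
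For $u=U_{b'}1$ the last distance is $r_n$, because $b'$ fixes $\mathcal A_n$ pointwise.

The pair $(k,k')$ is independent of $(b,b',\beta)$. Since $S$ is mixing, for $g$ outside a compact set the law of $(k,k')$ is at least half of the uniform law on $K_n^2$. For such $g$, the integral (3-2) is at least $r_n^2/2$.

Thus $\|U_{T_g}1-1\|_2\to\infty$ as $g\to\infty$. By Fact 1.1(v), $\langle U_{T_g^*}1,1\rangle\to0$. By positivity, $\langle U_{T_g^*}f,f'\rangle\to0$ for all bounded $f,f'$, and the theorem follows. ∎

*Proof of (1)$\Rightarrow$(3) in Theorem A.* If $W$ is the translation flow, take the $II_\infty$ actions of [Da, Theorems A(3) and B(3)]. They have infinite ergodic index, so their products with ergodic probability preserving actions are ergodic [Da, Fact 1.4(i)]. These products are again of type $II_\infty$.

Otherwise, write $W=W(\mathcal D)$ as in Proposition 1.6 and take $T^*$ from Theorem 3.1. In the Haagerup case, choose $S$ mixing. We check that the Poisson action $T^*\times S$ has the required properties.

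It is free and not strongly ergodic, because $S$ is a factor of it. For every ergodic probability preserving $R$, the action $S^{\times l}\times R$ is ergodic. Hence $(T^*\times S)^{\times l}\times R$ is ergodic with associated flow $W(\mathcal D_l)$, by Theorem 3.1(i) and Lemma 1.4(ii). In particular, $T^*\times S$ has flow $W$ and is of type $III$. Greenleaf amenability follows from Theorem 3.1(ii), and the 0-type property from Theorem 3.2. ∎

## 4. Ergodic Poisson suspensions for the group $G_0$

The group $\Gamma$ is finitely generated, infinite and simple. Finitely generated linear groups are residually finite (Malcev), so every finite dimensional unitary representation of $\Gamma$ is trivial. An invariant vector in a tensor product is a Hilbert–Schmidt intertwiner, and hence it is supported on finite dimensional subrepresentations. Therefore, for all unitary representations of $\Gamma$,
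$$(H\otimes H')^\Gamma=H^\Gamma\otimes H'^{\,\Gamma}.\tag{4-1}$$

The following theorem contains the implication (4)$\Rightarrow$(1) of Theorem A.

**Theorem 4.1.** *Let $T^*$ be an ergodic nonsingular Poisson $G_0$-action over $(X,\mu,T)$, and let $\mathcal R$ be the orbit relation of $T$. Then $\mathcal D:=(X,\mu,\mathcal R,\rho)$ is admissible and $\mathcal I(\widetilde{T^*})=\mathcal J(\mathcal D)$.*

*Proof.* If $A$ is invariant and $0<\mu(A)<\infty$, then $\omega\mapsto\omega(A)$ is a nonconstant invariant function. So $\mathcal D$ is admissible. Let $\Gamma_i$ be a summand of $G_0$, and let $\mathcal R_i$ be its orbit relation.

*Claim. $\Gamma_i$ preserves a measure $\lambda\sim\mu$ with $d(\lambda,\mu)<\infty$.*

An affine isometric action of a Kazhdan group on a Hilbert space has a fixed point [BeHaVa, Theorem 2.12.4]. So $\Gamma_i$ fixes some $u\in1+L^2(\mu)$. Replacing $u$ with $|u|$, we assume that $u\ge0$.

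Enumerate $G_0=\{g_1,g_2,\dots\}$. Choose $p_j>0$ with $\sum p_j=1$ and $\sum p_j\|U_{T_{g_j}}u-1\|_2<\infty$. Since $\Gamma_i$ is normal, it fixes
$$w:=\sum_jp_jU_{T_{g_j}}u\in1+L^2(\mu).$$
The set $\{w=0\}=\bigcap_jT_{g_j}\{u=0\}$ is $G_0$-invariant and has finite measure, so it is null. The measure $\lambda:=w^2\mu$ proves the claim.

By (4-1), the $\Gamma_i$-invariant vectors of $L^2(\lambda^*)=\mathcal F(L^2(\lambda))$ form the space $\mathcal F(L^2(\lambda)^{\Gamma_i})$. By Lemma 1.4(i), these are exactly the $\mathcal R_i$-blind functions. Now $(\diamond)$ and Lemma 1.4(iii) show that the invariant algebra of the Maharam extension of $T^*\restriction\Gamma_i$ is $\mathcal J(X,\mu,\mathcal R_i,\rho)$.

The $\Gamma_i$ generate $G_0$, and the $\mathcal R_i$ generate $\mathcal R$. Intersecting over $i$ finishes the proof. ∎

An IDPFT system is a nonsingular diagonal action on a product $Z=\bigotimes_n(Z_n,\mu_n)$ in which each factor action is ergodic and preserves a probability $\nu_n\sim\mu_n$.

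**Proposition 4.2.** *The associated flow of an ergodic IDPFT Poisson $G_0$-action is AT.*

*Proof.* Let $F$ be invariant under the Maharam extension, and write $Z=Z_n\times Z'$. By the claim above, $\Gamma_i$ preserves an equivalent probability on $Z$. So it preserves the marginal $\nu'$ of that probability on $Z'$, and hence it preserves $\nu_n\otimes\nu'$.

By $(\diamond)$ and (4-1), $F$ is invariant under the Maharam extension of $\Gamma_i$ acting on $Z_n$ alone. This holds for all $i$, and $G_0$ is ergodic on $Z_n$. Thus $F$ depends on $(z_n,t)$ only through $t+\xi_n$, where $\xi_n:=\log\frac{d\nu_n}{d\mu_n}(z_n)$.

By the 0–1 law, applied conditionally on $(\xi_n)_n$, the function $F$ lies in the tail boundary algebra of $(\xi_n)_n$. So the associated flow is a factor of an AT flow. ∎

## 5. Orbital Poisson flows that are not approximately transitive

We start with a standard form of weak mixing of all orders, which goes back to Furstenberg. The argument is the one used in [Be].

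**Lemma 5.1.** *Let $V$ be a weakly mixing probability preserving flow on $(Z,m)$. Let $\ell_1,\dots,\ell_k$ be distinct nonzero linear forms on $\mathbb R^d$, and let $f_1,\dots,f_k$ be bounded real functions. Then, as $N\to\infty$,*
$$\int_{[0,1]^d}\prod_if_i\circ V_{N\ell_i(s)}\,ds\to\prod_i\int f_i\,dm\quad\text{in }L^2(m).$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Subtracting a constant from $f_1$, we may assume that $\int f_1\,dm=0$. Put $x_s:=\prod_if_i\circ V_{\ell_i(s)}$. Apply the inductive hypothesis to the forms $\ell_i-\ell_1$, $i\ge2$. It shows that the average of $\langle x_{s+h},x_{s+h'}\rangle$ over $s\in[0,N]^d$ tends to
$$\prod_i\langle f_i\circ V_{\ell_i(h-h')},f_i\rangle.$$
By weak mixing, the modulus of the factor with $i=1$ has average tending to $0$ over $h,h'\in[0,H]^d$ as $H\to\infty$. The van der Corput lemma completes the proof. ∎

*Proof of Theorem B(2).* Let $V$ be a weakly mixing probability preserving flow on $(Z,m)$. Passing to a topological model, we assume that $Z$ is a compact metric space and that $V$ is continuous.

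Let $B:=[0,1]\times([0,1]^2)^{\mathbb N}$, with the product Lebesgue measure. Denote the coordinates of a *label* $b\in B$ by $e(b)$ and $s_n(b),u_n(b)$, $n\ge1$. For a finite set $J\subset B$, put
$$s_n(J):=\sum_{b\in J}s_n(b),\qquad u_n(J):=\sum_{b\in J}u_n(b)\bmod1.$$

Let $X:=B\times\mathbb N$, with counting measure on $\mathbb N$. Two points are $\mathcal R$-equivalent if they have the same label. Given positive numbers $N_1,N_2,\dots$, to be chosen below, set
$$L(b,k):=\sum_{j<k}N_js_j(b),\qquad c(x,x'):=L(x')-L(x).$$
The datum $\mathcal D=(X,\mu,\mathcal R,c)$ is admissible.

*Claim A. $W(\mathcal D)$ is infinitely divisible.*

Cut the range of $e$ into $l$ equal intervals. This splits $\mathcal D$ into $l$ isomorphic admissible data $\mathcal D^{(i)}$. The algebra of their joint flow consists of the functions $F(\omega_1,\dots,\omega_l,t_1+\dots+t_l)$ whose sections in each pair $(\omega_i,t_i)$ belong to $\mathcal J(\mathcal D^{(i)})$. This is exactly the condition $F\in\mathcal J(\mathcal D)$, which proves Claim A.

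It remains to choose the $N_n$ so that $V$ is a factor of $W(\mathcal D)$. For $\omega\in X^*$, put
$$\Lambda_n(\omega):=\{b:(b,k)\in\omega\text{ for some }k\le n\},\qquad\tau_n(\omega):=\sum_{j<n}N_js_j(\Lambda_j(\omega)).$$
Almost surely, the sets $\Lambda_n$ are finite and eventually nonempty.

We generate $\omega$ by first sampling and enumerating its $\mathbb N$-coordinates and then attaching independent labels. Let $\mathfrak F_n$ be generated by the $\mathbb N$-coordinates and by the label coordinates $s_j,u_j$ with $j<n$.

We will define bounded probability densities $f_n(J)$ on $(Z,m)$, indexed measurably by the finite sets $J\subset B$. The density $f_n(J)$ will depend only on $\#J$ and on the coordinates $s_j,u_j$, $j<n$, of the elements of $J$. The random density
$$\Phi_n:=f_n(\Lambda_n)\circ V_{-\tau_n}$$
is then $\mathfrak F_n$-measurable.

Start with $f_1(J):=1$. Suppose that $f_n$ and $N_1,\dots,N_{n-1}$ are defined, with $f_n(\emptyset)=1$. For $N>0$, put
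$$p_N(J):=\prod_{I\subset J}f_n(I)\circ V_{Ns_n(I)}.$$
Let $\bar p_N(J)$ be $p_N(J)$ divided by its integral, or $1$ if that integral vanishes. Set
$$\Psi_N:=\bar p_N(\Lambda_{n+1})\circ V_{-\tau_n-Ns_n(\Lambda_n)}.$$

*Claim B. $\mathbb E\,\|\mathbb E(\Psi_N\mid\mathfrak F_n)-\Phi_n\|_{L^1(m)}\to0$ as $N\to\infty$.*

Condition on $\mathfrak F_n$. The functions $f_n(I)$, $I\subset\Lambda_{n+1}$, are then fixed, and $s=(s_n(b))_{b\in\Lambda_{n+1}}$ is uniform on a cube. We have
$$p_N(\Lambda_{n+1})\circ V_{-Ns_n(\Lambda_n)}=f_n(\Lambda_n)\,\Theta_s,\qquad\Theta_s:=\prod_{I\subset\Lambda_{n+1},\ I\ne\Lambda_n}f_n(I)\circ V_{N(s_n(I)-s_n(\Lambda_n))}.$$
The linear forms $s_n(I)-s_n(\Lambda_n)$ are distinct and nonzero. Lemma 5.1, applied to $V$ and to $V\times V$, gives $\int\Theta_s\,ds\to1$ and $\int\Theta_s\otimes\Theta_s\,ds\to1$ in $L^2$.

Hence the first two moments of $z_s:=\int p_N(\Lambda_{n+1})\,dm=\langle f_n(\Lambda_n),\Theta_s\rangle$ tend to 1. So $\int|z_s-1|\,ds\to0$. Since $\|\bar p_N(\Lambda_{n+1})-p_N(\Lambda_{n+1})\|_1=|z_s-1|$, the norm in Claim B tends to 0 almost surely. It is bounded by 2, and Claim B follows.

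Choose $N_n$ so that the quantity in Claim B is less than $2^{-n}$. Next, choose $M_n$ with $\mu^*(\tau_{n+1}>M_n)<2^{-n}$. Then choose a finite Borel partition $\mathcal P_n$ of $Z$ such that $\operatorname{diam}V_\tau P<1/n$ for all $P\in\mathcal P_n$ and $0\le\tau\le M_n$.

For $J\ne\emptyset$, divide $[0,1)$ into consecutive intervals of lengths $\int_P\bar p_{N_n}(J)\,dm$, $P\in\mathcal P_n$. Select the atom $P$ whose interval contains $u_n(J)$. Let $f_{n+1}(J)$ be the normalized restriction of $\bar p_{N_n}(J)$ to $P$. Put $f_{n+1}(\emptyset):=1$.

Averaging $f_{n+1}(J)$ over the coordinates $u_n$ returns $\bar p_{N_n}(J)$. Therefore
$$\mathbb E\,\|\mathbb E(\Phi_{n+1}\mid\mathfrak F_n)-\Phi_n\|_{L^1(m)}<2^{-n}.\tag{5-1}$$
This completes the inductive step.

Let $\varphi\in C(Z)$. By (5-1), the sequence $\int\varphi\Phi_n\,dm$ differs from an $L^1$-bounded martingale by the partial sums of an almost surely convergent series. So it converges almost surely. Hence the measures $\Phi_nm$ converge weakly almost surely.

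By the Borel–Cantelli lemma, $\Phi_{n+1}m$ is eventually carried by a set of diameter less than $1/n$. The limit is therefore a point mass $\delta_{\pi(\omega)}$. Again by (5-1), $\mathbb E\Phi_n$ is a Cauchy sequence in $L^1(m)$. Hence the law of $\pi$ is absolutely continuous with respect to $m$.

Put $\Pi(\omega,t):=V_t\pi(\omega)$. This map intertwines the translation of $t$ with $V$. The image measure class is quasi-invariant and absolutely continuous. As $V$ is ergodic, it is the class of $m$.

Finally, for $n\ge k$ and a.e. $(\omega,b)$,
$$\Lambda_n(\omega+\delta_{(b,k)})=\Lambda_n(\omega)\cup\{b\},\qquad\tau_n(\omega+\delta_{(b,k)})=\tau_n(\omega)+L(b,n)-L(b,k).$$
Passing to the limit, we see that $V_{L(b,k)}\pi(\omega+\delta_{(b,k)})$ does not depend on $k$. Thus $\Pi$ satisfies (0-1). So $\varphi\mapsto\varphi\circ\Pi$ is an equivariant embedding of $L^\infty(Z,m)$ into $\mathcal J(\mathcal D)$. ∎

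Since the AT property passes to factors, Theorem B(3) follows from B(2) and the next lemma. The lemma is a continuous time instance of the entropy obstruction of Connes and Woods [CoWo1]. We include a direct proof.

**Lemma 5.2.** *The mixing flow $V_tz:=z-t$ on the Poisson process $(Z,m)$ of unit intensity on $\mathbb R$ is not AT.*

*Proof.* Let $\epsilon:=1/20$, and let $M$ be a large integer. Put
$$p_1:=m(\,\cdot\mid z[-1,2]=0),\qquad p_2:=m(\,\cdot\mid z[0,1]\ge M).$$
Suppose that $p,\lambda_1,\lambda_2$ are as in the definition of AT. Let $z$ and $t$ be independent, with laws $p$ and $\lambda_1$. Since $p_1\le e^3m$,
$$\operatorname{Prob}(V_tz\in A)\le e^3m(A)+\epsilon\quad\text{for every }A.\tag{5-2}$$

Give $k\in\mathbb Z$ the weight $w_k:=\lambda_1[k,k+1)$, and list the positive weights in decreasing order. Let $J\subset\mathbb Z$ be the shortest initial segment of total weight at least $1/2$, and put $n:=\#J$. Let $J'$ consist of $\mathbb Z\setminus J$ and the last element of $J$. Then $w(J')\ge1/2$, and $w_k\le1/n$ on $J'$. For $a=1,2$, put
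$$E_a:=\Big\{z:\sum_{k\in J',\ z[k,k+a)>0}w_k\le w(J')/2\Big\}.$$

With probability at least $1-\epsilon$, the configuration $z$ has no point in $[t-1,t+2]$, and hence none in $[\lfloor t\rfloor,\lfloor t\rfloor+2)$. Markov's inequality gives $p(E_2)\ge1-4\epsilon$. Since $1-e^{-1}>0.6$, Hoeffding's inequality gives $m(E_1)\le e^{-n/100}$.

We have $V_rE_2\subset E_1$ for $0\le r<1$. So $V_tz\in\bigcup_{k\in J}V_kE_1$ with probability at least $0.4$. By (5-2), $0.35\le e^3ne^{-n/100}$. Thus $n\le n_0$ for an absolute constant $n_0$.

The approximation of $p_2$ yields $t_0$ with $p(z[t_0,t_0+1]\ge M)>1-\epsilon$. With probability at least $0.45$, therefore, $V_tz$ has at least $M$ points in one of the intervals $[t_0-k-1,t_0-k+1]$, $k\in J$. By (5-2),
$$0.4\le e^3n_0\,m(z[0,2]\ge M).$$
This is false for large $M$. ∎

## 6. An approximately transitive flow that is not an orbital Poisson flow

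Not every ITPFI factor is a tensor square [GiSkWo, Theorem 2.1]. This fact is used in [BeVa] to exclude certain flows for Bernoulli shifts. The obstruction below is of the same kind, but it applies to Poisson actions of arbitrary groups.

**Lemma 6.1.** *If $T^*\times T^*$ is ergodic for $\mu^*\otimes\mu^*$, then it is ergodic for $(\mu/2)^*\otimes(\mu/2)^*$.*

*Proof.* View the second system as a configuration $\omega$ of intensity $\mu$ with independent fair signs $(\xi_x)_{x\in\omega}$. For fixed $\omega$, expand a bounded invariant function $F$ in the Walsh basis:
$$F=\sum_{J\subset\omega\text{ finite}}\widehat F(\omega,J)\prod_{x\in J}\xi_x.$$
For $x\in\omega$, put $\iota(\omega,x):=\sum_{J\ni x}|\widehat F(\omega,J)|^2/\#J$. Then $\iota(T_g^*\omega,T_gx)=\iota(\omega,x)$ and $\sum_{x\in\omega}\iota(\omega,x)\le\|F\|_\infty^2$.

By Mecke's formula, $\kappa(\omega,x):=\iota(\omega+\delta_x,x)$ is a bounded, integrable, invariant function on $X^*\times X$. Hence
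$$(\omega,\omega')\mapsto\sum_{x\in\omega'}\kappa(\omega,x)$$
is an integrable invariant function for $\mu^*\otimes\mu^*$, and so it is constant. Its conditional variance given $\omega$ is $\int\kappa(\omega,x)^2d\mu(x)$. Thus $\kappa=0$, and $F$ depends only on $\omega$. Since $T^*$ is ergodic, $F$ is constant. ∎

**Proposition 6.2.** *Let $(T^*)^{\times4}$ be ergodic, and let $e^{i\theta t}u(\omega)$ belong to $\mathcal I(\widetilde{T^*})$, where $|u|=1$. Then the law of $u$ under $\mu^*$ is a convolution square on the circle.*

*Proof.* Apply Lemma 6.1 to the disjoint union of two copies of the base. It shows that $(T^*)^{\times4}$ is ergodic for $((\mu/2)^*)^{\otimes4}$.

Let $r_g$ and $r'_g$ be the logarithmic Radon–Nikodym derivatives of $T_g^*$ for $\mu^*$ and $(\mu/2)^*$. The coloring rule does not depend on the intensity, so $r_g(\omega_1+\omega_2)=r'_g(\omega_1)+r'_g(\omega_2)$. Since $u\circ T_g^*=e^{-i\theta r_g}u$, the function
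$$\frac{u(\omega_1+\omega_2)\,u(\omega_3+\omega_4)}{u(\omega_1+\omega_3)\,u(\omega_2+\omega_4)}$$
is invariant, and hence constant.

Fixing typical $\omega_3$ and $\omega_4$, we get $u(\omega_1+\omega_2)=v(\omega_1)v'(\omega_2)$ with $|v|=|v'|=1$. By symmetry, $v'/v$ is constant. After multiplying $v$ by a square root of this constant, we have $u(\omega_1+\omega_2)=v(\omega_1)v(\omega_2)$. ∎

*Proof of Theorem C.* Let $L_k:=4^{k^2}$, and let $\varepsilon_k\in\{0,1\}$ be independent fair bits. Let $W_*$ be the tail boundary flow with steps $\varepsilon_kL_k$. It is AT. Put $\theta_k:=\pi/(2L_k)$ and
$$e_k:=\exp\Big(i\theta_k\Big(t+\sum_{j\le k}\varepsilon_jL_j\Big)\Big).$$
Since $\theta_kL_j\in2\pi\mathbb Z$ for $j>k$, the function $e_k$ is an eigenfunction of $W_*$. Moreover, $e_k-i^{\varepsilon_k}\to0$ pointwise. So, under any absolutely continuous probability, the law of $e_k$ tends to $\frac12(\delta_1+\delta_i)$.

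Suppose that $W_*$ is the associated flow of $T^*$ and that $(T^*)^{\times4}$ is ergodic. Then $e_k$ corresponds to an invariant function $e^{i\theta_kt}u_k(\omega)$. Since $\theta_k\to0$, the law of $u_k$ also tends to $\frac12(\delta_1+\delta_i)$. By Proposition 6.2 and compactness, this limit equals $\sigma*\sigma$ for a probability $\sigma$ on the circle.

The support of $\sigma$ contains two distinct points $a,b$, and $a^2,ab,b^2\in\{1,i\}$. The point $ab$ differs from both $a^2$ and $b^2$. Hence $a^2=b^2=-ab$. This is impossible, because $1\ne-i$.

The last assertion of Theorem C follows from the implication (1)$\Rightarrow$(3) of Theorem A. ∎
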